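\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vp}{v_{\mathrm{pol}}}
\newcommand{\vt}{v_{\mathrm{tor}}}
\newcommand{\Ph}{\mathbb P_h}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lv}{L_{\mathrm v}}
\newcommand{\Lh}{L_{\mathrm h}}

\begin{document}
\title{Prodi--Serrin regularity for the poloidal component of Navier--Stokes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A divergence-free field $v$ on $\R^3$ has two independent scalar components. One of them, the poloidal part $\vp=(-\nabla_h\Delta_h^{-1}\partial_3v^3,v^3)$, is obtained from $v^3$ by a Fourier multiplier of degree zero. B.~Han, Z.~Lei, D.~Li and N.~Zhao \cite{HLLZ} showed that a Navier--Stokes solution stays regular if $v^3\in L^p_t\dot H^{\frac12+\frac2p}$ with $2\le p<\infty$. For the same range of $p$ we prove regularity under the Prodi--Serrin condition
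$$\vp\in L^p_tL^\infty_{x_3}L^q_{x_1,x_2},\qquad \frac2p+\frac2q=1.$$
In particular $\vp\in L^2_tL^\infty_x$ is enough. The corresponding statement for $v^3$ itself remains open.
\end{abstract}

\section{Introduction}
We study the incompressible Navier--Stokes system with unit viscosity,
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tv+v\cdot\nabla v-\Delta v+\nabla P=0, && x\in\R^3,\ t>0,\\
&\dv v=0, && x\in\R^3,\ t>0,\\
&v(0,x)=v_0(x), && x\in\R^3,
\end{aligned}\right.
\end{equation}
for the velocity $v=(v^1,v^2,v^3)$ and the pressure $P$. The system is invariant under $v\mapsto\lambda v(\lambda^2t,\lambda x)$, and a norm is called critical if this map preserves it. The basic critical condition for regularity up to a time $T^*$ is that of Prodi, Serrin and Ladyzhenskaya \cite{Pr,Se,La} (see \cite{ESS} for $q=3$):
\begin{equation}\label{LPS}
v\in L^p(0,T^*;L^q(\R^3)),\qquad \frac2p+\frac3q=1,\quad 3\le q\le\infty.
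\end{equation}
A long-standing problem asks whether it suffices to impose \eqref{LPS} on one component. The early results, such as \cite{NNP,KZ,ZP}, were not critical. The critical results in the literature strengthen \eqref{LPS} in one of two ways.

The first is to add derivatives. Chemin and Zhang \cite{CZ}, Chemin, Zhang and Zhang \cite{CZZ}, and Han, Lei, Li and Zhao \cite{HLLZ} obtained regularity from
\begin{equation}\label{Hs}
v^3\in L^p(0,T^*;\dot H^{\frac12+\frac2p}),\qquad 2\le p<\infty.
\end{equation}
Besov versions are given in \cite{LYZ,GXZ}. Liu and Zhang \cite{LZ} made the number of derivatives small by using anisotropic spaces, and pointed out that they could not reach order zero.

The second is to ask for summability over scales. Chae and Wolf \cite{CW} treated $v^3\in L^p_tL^q_x$ with $\frac2p+\frac3q<1$. Wang, Wu and Zhang \cite{WWZ} reached the critical line, with the Lorentz space $L^{p,1}$ in place of $L^p$. See \cite{GXZ} for a recent account of both directions.

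In this paper we prove a critical criterion which depends only on $v^3$, has order zero, and uses the plain Lebesgue norm in time. Write $x=(x_h,x_3)$, $v=(v^h,v^3)$ and $\omega=\partial_1v^2-\partial_2v^1$. The horizontal Biot--Savart law, on which \cite{CZ,CZZ,HLLZ} are built, splits the velocity as
\begin{equation}\label{dec}
v=(\vt,0)+\vp,\qquad \vt=\nabla_h^\perp\Delta_h^{-1}\omega,\qquad
\vp=\bigl(-\nabla_h\Delta_h^{-1}\partial_3v^3,\ v^3\bigr).
\end{equation}
This is the classical toroidal--poloidal decomposition (see \cite{BK} for a recent use). At each frequency $\xi$, the two parts are the projections of $\hat v(\xi)$ on two orthogonal lines of the plane $\xi^\perp$, and
$$|\widehat{\vp}(\xi)|=\frac{|\xi|}{|\xi_h|}\,|\widehat{v^3}(\xi)|.$$
So $\vp$ carries one of the two degrees of freedom of the flow. We show that a Prodi--Serrin condition on it controls the other one. Below, $\Lv^m\Lh^q$ stands for $L^m(\R_{x_3};L^q(\R^2_{x_h}))$.

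\begin{thm}\label{main}
Let $v_0\in H^1(\R^3)$ be divergence free, let $0<T^*<\infty$, and let $v\in C([0,T^*);H^1)$ be the strong solution of \eqref{NS}. Assume that
\begin{equation}\label{hyp}
\int_0^{T^*}\|\vp(t)\|_{\Lv^\infty\Lh^q}^p\,dt<\infty,\qquad \frac2p+\frac2q=1,
\end{equation}
for some $p\in[2,\infty)$. Then $\sup_{t<T^*}\|v(t)\|_{H^1}<\infty$, and $v$ extends as a strong solution beyond $T^*$. In particular this holds if
$$\int_0^{T^*}\|\vp(t)\|_{L^\infty(\R^3)}^2\,dt<\infty.$$
\end{thm}

When the vertical exponent is finite we need a Lorentz space in time, but its second index is larger than $2$.

\begin{thm}\label{main2}
Let $v$ be as in Theorem \ref{main}. Let $2<p,q<\infty$ and $2\le m\le\infty$ satisfy $\frac2p+\frac1m+\frac2q=1$, and put $s=\frac{2q}{q-2}$. If
$$\vp\in L^{p,s}(0,T^*;\Lv^m\Lh^q),$$
then the conclusion of Theorem \ref{main} holds. In particular it holds if $\vp\in L^{p,\frac{2q}{q-2}}(0,T^*;L^q(\R^3))$ with $\frac2p+\frac3q=1$ and $3<q<\infty$.
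\end{thm}

\begin{rem}
We do not prove the criterion \eqref{LPS} for $v^3$ alone. The symbol $|\xi|/|\xi_h|$ is unbounded near the $\xi_3$-axis, so our hypotheses are stronger than the same hypotheses on $v^3$. In the isotropic case of Theorem \ref{main2} this axis is the only difference. Indeed, outside any conical neighbourhood of it, $\vp$ is a Mikhlin multiplier applied to $v^3$. The isotropic condition $\vp\in L^p_tL^q_x$ with $q<\infty$ is also left open, since there $s<p$.
\end{rem}

\begin{rem}
Conditions \eqref{Hs} and \eqref{hyp} are not comparable. For a wave packet $v^3$ of unit size and amplitude with frequency $(\lambda,0,\lambda)$, the spatial norm in \eqref{hyp} stays bounded as $\lambda\to\infty$, while that in \eqref{Hs} grows like $\lambda^{\frac12+\frac2p}$. For $v^3=\phi(x_h)\psi(\lambda x_3)$ they grow like $\lambda$ and $\lambda^{2/p}$ respectively. For $2<p<\infty$, the Hardy--Littlewood--Sobolev inequality shows that \eqref{hyp} follows from
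$$v^3\in L^p_t\Lv^\infty\Lh^q,\qquad \partial_3v^3\in L^p_t\Lv^\infty\Lh^{\frac{2q}{q+2}},$$
which involves no horizontal derivative and no singular integral.
\end{rem}

\begin{rem}
By rotation, the vertical axis may be replaced by any fixed direction. The theorems also apply to a Leray solution satisfying the strong energy inequality. Such a solution belongs to $H^1$ at almost every time, and from then on it coincides with the strong solution. It is therefore smooth on $(0,T^*]$ under either hypothesis.
\end{rem}

The proof has four steps.

\medskip
{\bf Step 1.} Reduction to the energy on horizontal planes.

The norm of $L^\infty_t\Lv^\infty\Lh^2$ is critical. In Proposition \ref{red} we show that $v$ is regular if it is the sum of a field in a Prodi--Serrin class and a horizontal field which is bounded in this norm, however large the bound.

\medskip
{\bf Step 2.} An energy identity without pressure.

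The energy on horizontal planes, tested against a backward heat kernel in $x_3$, was introduced into this problem by Chae and Wolf \cite{CW}. It is also the main tool in \cite{WWZ}, and in the recent work of Chen, Chen and Zhang \cite{CCZ} on $\partial_3v$. It satisfies a one-dimensional heat equation with the source $-\partial_3\int v^3(|v|^2+2P)\,dx_h$. When the derivative falls on the kernel, each dyadic time scale contributes the first power of the norm of $v^3$. This is why $L^{p,1}$ appears in \cite{WWZ}.

We use only the toroidal energy. It does not see the pressure, and the self-interaction of $\vt$ cancels on every plane. The terms which are linear in $\vp$ then have the form $|\vp||\vt||\nabla\vt|$, as in Serrin's argument. What remains is the force exerted on $\vt$ by the stress $\vp\otimes\vp$, whose energy on planes is not controlled by \eqref{hyp}.

\medskip
{\bf Step 3.} The case $2<p<\infty$.

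In the spirit of Calder\'on's splitting \cite{Ca}, we let a small toroidal field $w$ absorb this force. The field $w$ solves a nonlinear equation in the Prodi--Serrin class. The remainder $u=\vt-w$ satisfies an unforced equation, and its energy on planes can at most double.

\medskip
{\bf Step 4.} The case $p=2$.

The bilinear estimate behind Step 3 breaks down in $L^2_tL^\infty_x$. We prove instead that $\vp\in L^2_tL^\infty_x$ forces $\vp\in L^4_t\Lv^\infty\Lh^4$, which is covered by Step 3. Let $Q$ denote the latter norm. For each final time $T$, we move into $w$ only the vertical flux of poloidal momentum, and only at the times when $\|\vp(t)\|_{L^\infty}\le(T-t)^{-1/2}$. This bounds the energy of $u$ on planes by $C+CQ^4$. Conversely, a level set argument based on the equation of $\vp$ bounds $Q^4$ by a constant plus a small multiple of that energy. Both bounds are linear, so they can be combined for large solutions.

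\medskip
Section \ref{s2} fixes notation and collects some inequalities. Section \ref{s3} contains Step 1, Section \ref{s4} contains Steps 2 and 3, and Section \ref{s5} treats $p=2$. The two theorems are deduced in Section \ref{s6}.

\section{Notation and preliminaries}\label{s2}

We write $A\lesssim B$ if $A\le CB$, where $C$ depends at most on the exponents. For functions on $\R^3$ we abbreviate $\|f\|_r=\|f\|_{L^r(\R^3)}$ and $\|f\|_{m,q}=\|f\|_{\Lv^m\Lh^q}$, and we put $H^\infty=\bigcap_kH^k$. A strong solution belongs to $C^1((0,T^*);H^\infty)$ and has nonincreasing $L^2$ norm. It extends beyond $T^*$ if $\|\nabla v\|_2$ stays bounded.

Let $\Ph=\mathrm{Id}-\nabla_h\Delta_h^{-1}\dv_h$ be the two-dimensional Leray projection, so that $\vt=\Ph v^h$. It acts on each horizontal plane as an orthogonal projection, and it commutes with derivatives and with $e^{t\Delta}$. On each plane it is bounded on $L^r$ for $1<r<\infty$, from $L^1$ to $L^{1,\infty}$, and from $L^\infty$ to $BMO$. Applying it to the horizontal part of \eqref{NS} removes the pressure:
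\begin{equation}\label{tor}
\partial_t\vt-\Delta\vt+\Ph(v\cdot\nabla v^h)=0.
\end{equation}

We call $(p,m,q)$ \emph{admissible} if it satisfies the conditions of Theorem \ref{main2}. The exponent $s=\frac{2q}{q-2}$ then obeys
\begin{equation}\label{s}
\frac1s=\frac12-\frac1q=\frac1p+\frac1{2m},\qquad 2<s\le p.
\end{equation}
The Lorentz norm on an interval is
$$\|a\|_{L^{p,s}}^s=\int_0^\infty a^*(\theta)^s\,\theta^{\frac sp-1}\,d\theta,$$
where $a^*$ is the decreasing rearrangement of $|a|$. We have $L^{p,s}\subset L^p$, with equality if $s=p$, that is, if $m=\infty$. We set
$$X(t_0,T)=L^{p,s}(t_0,T;\Lv^m\Lh^q).$$
Since $s<\infty$, the norm of a given element of $X$ is small on short intervals.

Let $P_j$ and $P_{\le j}$ be the usual Littlewood--Paley projections on $\R^3$. Young's inequality gives
\begin{equation}\label{bern}
\|P_jf\|_\infty\lesssim2^{j(\frac1m+\frac2q)}\|f\|_{m,q},\qquad 1\le m,q\le\infty.
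\end{equation}

We use three classical estimates. The first is the refined Sobolev inequality \cite[Theorem 2.42]{BCD}:
\begin{equation}\label{GMO}
\|f\|_3^3\lesssim\Bigl(\sup_j2^{-2j}\|P_jf\|_\infty\Bigr)\|\nabla f\|_2^2,\qquad f\in H^1(\R^3).
\end{equation}
The second follows from the div-curl lemma \cite{CLMS} and the duality of the Hardy space and $BMO$. If $u\in H^1(\R^2)$, $\dv_hu=0$ and $w\in BMO\cap L^\infty(\R^2)$, then
\begin{equation}\label{divcurl}
\Bigl|\int_{\R^2}w\cdot(u\cdot\nabla_hu)\,dx_h\Bigr|\lesssim\|w\|_{BMO}\|u\|_{L^2}\|\nabla_hu\|_{L^2}.
\end{equation}
The third concerns the three-dimensional Leray projection $\mathbb P$. The kernel $K_\theta$ of $e^{\theta\Delta}\mathbb P\dv$ satisfies (see \cite[Chapter 11]{LR})
\begin{equation}\label{oseen}
|K_\theta(x)|\lesssim(\sqrt\theta+|x|)^{-4}.
\end{equation}

\begin{lem}\label{GN}
If $(p,m,q)$ is admissible and $f\in H^1(\R^3)$, then
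$$\|gf\|_2\lesssim\|g\|_{m,q}\,\|f\|_2^{\frac2p}\,\|\nabla_hf\|_2^{\frac2q}\,\|\partial_3f\|_2^{\frac1m}.$$
\end{lem}

\begin{proof}
Let $\frac1n=\frac12-\frac1m$, so that $\|gf\|_2\le\|g\|_{m,q}\|f\|_{n,s}$. Let $F(\xi_h,x_3)$ be the Fourier transform of $f$ in $x_h$. We use the embedding $\dot H^{2/q}(\R^2)\subset L^s(\R^2)$, Minkowski's inequality and the one-dimensional Gagliardo--Nirenberg inequality:
$$\|f\|_{n,s}^2\lesssim\int|\xi_h|^{\frac4q}\|F\|_{L^n_{x_3}}^2\,d\xi_h
\lesssim\int|\xi_h|^{\frac4q}\|F\|_{L^2_{x_3}}^{2-\frac2m}\|\partial_3F\|_{L^2_{x_3}}^{\frac2m}\,d\xi_h.$$
H\"older's inequality with $\frac2p+\frac2q+\frac1m=1$ concludes the proof.
\end{proof}

\begin{lem}\label{bil}
Let $(p,m,q)$ be admissible, let $f$ be scalar and let $g$ be $\R^2$-valued. For $k=1,2,3$, and uniformly in $t_0<T$,
$$\Bigl\|\int_{t_0}^te^{(t-t')\Delta}\Ph\partial_k(fg)(t')\,dt'\Bigr\|_{X(t_0,T)}\lesssim\|f\|_{X(t_0,T)}\|g\|_{X(t_0,T)}.$$
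\end{lem}

\begin{proof}
The operator $\Ph$ is bounded on $\Lv^m\Lh^q$. Applying Young's inequality in $x_h$ and in $x_3$, we get
$$\|e^{\theta\Delta}\Ph\partial_k(fg)\|_{m,q}\lesssim\theta^{-\frac12-\frac1{2m}-\frac1q}\|fg\|_{\frac m2,\frac q2}\le\theta^{-1+\frac1p}\|f\|_{m,q}\|g\|_{m,q}.$$
The product of two functions in $L^{p,s}$ lies in $L^{p/2,s}$. Since $p>2$, convolution with $|\theta|^{-1+1/p}$ maps $L^{p/2,s}$ to $L^{p,s}$ by O'Neil's inequality \cite{ON}.
\end{proof}

For a nonnegative function $\phi$ of time, set
$$I\phi(t)=\int_{t_0}^t(t-t')^{-\frac12}\phi(t')\,dt'.$$
By the Hardy--Littlewood--Sobolev inequality, $I$ maps $L^{6/5}$ to $L^3$ and $L^{3/2}$ to $L^6$. We also need a weighted bound.

\begin{lem}\label{weight}
Let $\gamma>0$ and $1\le r<\infty$, and write $\theta=T-t$. Then, on the interval $(t_0,T)$,
$$\|\theta^\gamma I\phi\|_{L^r(dt/\theta)}\le C_\gamma\|\theta^{\gamma+\frac12}\phi\|_{L^r(dt/\theta)}.$$
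\end{lem}

\begin{proof}
Put $\Phi=\theta^{\gamma+1/2}\phi$, extended by zero to $t<t_0$. The substitution $T-t'=\theta e^\ell$ gives
$$\theta^\gamma I\phi(t)=\int_0^\infty(e^\ell-1)^{-\frac12}e^{(\frac12-\gamma)\ell}\,\Phi(T-\theta e^\ell)\,d\ell.$$
The kernel is integrable in $\ell$, and $dt/\theta$ is invariant under dilations of $\theta$. The claim follows from Minkowski's inequality.
\end{proof}

\section{Reduction to the energy on horizontal planes}\label{s3}

It is known that bounded scaled energies and a small third component imply local regularity \cite{KRZ}. The following global variant suits our purpose. Its proof combines the cancellation in the horizontal enstrophy used in \cite{KZ,ZP} with a weighted sum of two $H^1$ estimates, as in \cite{CCZ}.

\begin{prop}\label{red}
Let $(p,m,q)$ be admissible and $0<t_0<T^*$. Suppose that $v=b+(u,0)$ on $[t_0,T^*)$, where
$$b\in L^p(t_0,T^*;\Lv^m\Lh^q),\qquad u\in L^\infty(t_0,T^*;\Lv^\infty\Lh^2).$$
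Then $\sup_{t_0\le t<T^*}\|\nabla v(t)\|_2<\infty$.
\end{prop}

\begin{proof}
Put $a(t)=\|b(t)\|_{m,q}$ and $M=1+\sup_t\|u(t)\|_{\infty,2}$. Note that $v^3=b^3$.

We start with the horizontal derivatives:
$$\frac12\frac d{dt}\|\nabla_hv\|_2^2+\|\nabla\nabla_hv\|_2^2=-\sum_{k=1}^2\sum_{i,j=1}^3\int\partial_kv^i\,\partial_iv^j\,\partial_kv^j\,dx.$$
If $i=3$ or $j=3$, the integrand contains the factor $\partial_kv^3$, and we integrate by parts in $x_k$. For the other terms let $A=(\partial_kv^i)_{k,i\le2}$. By the Cayley--Hamilton theorem their sum is $(|A|^2-\det A)\operatorname{tr}A$. Since $\operatorname{tr}A=-\partial_3v^3$, we integrate by parts in $x_3$. In all cases the result is bounded by $C\int|v^3||\nabla v||\nabla\nabla_hv|\,dx$. Lemma \ref{GN} then gives
\begin{equation}\label{hor}
\frac12\frac d{dt}\|\nabla_hv\|_2^2+\|\nabla\nabla_hv\|_2^2\le Ca\|\nabla v\|_2^{\frac2p}\|\nabla^2v\|_2^{2-\frac2p}.
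\end{equation}

For the vertical derivative, the relation $\partial_3v^3=-\dv_hv^h$ gives
$$\frac12\frac d{dt}\|\partial_3v\|_2^2+\|\nabla\partial_3v\|_2^2=-\int(\partial_3v\cdot\nabla v)\cdot\partial_3v\,dx\lesssim\int|\nabla_hv||\partial_3v|^2\,dx.$$
At a fixed time choose $J\in\mathbb Z$ with $1+a^{p/2}\le2^J<2(1+a^{p/2})$. Write $v_\flat=P_{\le J}v$ and $v_\sharp=v-v_\flat$. By \eqref{bern},
$$\|P_jv\|_\infty\lesssim M2^j+2^{\frac{2J}p}2^{j(1-\frac2p)}.$$
Therefore
$$\|\nabla v_\flat\|_\infty\lesssim M(1+a^p),\qquad \sup_j2^{-2j}\|P_j\nabla v_\sharp\|_\infty\lesssim M.$$
Applying \eqref{GMO} to $\nabla_hv_\sharp$ and to $\partial_3v_\sharp$, we obtain
\begin{align*}
\int|\nabla_hv||\partial_3v|^2\,dx&\lesssim\|\nabla v_\flat\|_\infty\|\nabla v\|_2^2+\|\nabla_hv_\sharp\|_3\|\partial_3v_\sharp\|_3^2\\
&\lesssim M(1+a^p)\|\nabla v\|_2^2+M\|\nabla\nabla_hv\|_2^{\frac23}\|\nabla\partial_3v\|_2^{\frac43}.
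\end{align*}
By Young's inequality,
\begin{equation}\label{ver}
\frac12\frac d{dt}\|\partial_3v\|_2^2+\frac12\|\nabla\partial_3v\|_2^2\le CM(1+a^p)\|\nabla v\|_2^2+C_1M^3\|\nabla\nabla_hv\|_2^2.
\end{equation}

Now multiply \eqref{hor} by $\Lambda=1+C_1M^3$ and add \eqref{ver}. The dissipation left over is at least $\frac12\|\nabla^2v\|_2^2$. One more application of Young's inequality yields
$$\frac d{dt}\bigl(\Lambda\|\nabla_hv\|_2^2+\|\partial_3v\|_2^2\bigr)\le C_M(1+a^p)\|\nabla v\|_2^2.$$
Since $a\in L^p$, Gronwall's inequality finishes the proof.
\end{proof}

\section{Estimate of the toroidal part: case $2<p<\infty$}\label{s4}

\subsection{The energy identity}
Let $0<t_0<T<T^*$, and let $f\in L^\infty(t_0,T;H^\infty)$ be $\R^2$-valued. Let $w$ solve
\begin{equation}\label{w}
\partial_tw-\Delta w+\Ph f=0,\qquad w(t_0)=0.
\end{equation}
Then $w$ is Lipschitz in time with values in $H^\infty$, and $\dv_hw=0$. Define
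\begin{equation}\label{bu}
b=\vp+(w,0),\qquad u=\vt-w.
\end{equation}
Thus $v=b+(u,0)$, $\dv b=0$ and $\dv_hu=0$. We put
$$U(t,x_3)=\int_{\R^2}|u|^2\,dx_h,\qquad D(t,x_3)=\int_{\R^2}|\nabla u|^2\,dx_h,$$
where $\nabla$ is the full gradient.

\begin{lem}\label{ident}
For almost every $t\in(t_0,T)$ and every $x_3$,
\begin{equation}\label{id}
\begin{split}
\frac12(\partial_t-\partial_3^2)U+D={}&\int_{\R^2}\bigl[b^h\cdot(u\cdot\nabla_hu)-(b\cdot\nabla u)\cdot u\bigr]\,dx_h\\
&-\int_{\R^2}(b\cdot\nabla b^h-f)\cdot u\,dx_h.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Subtracting \eqref{w} from \eqref{tor}, we find
$$\partial_tu-\Delta u+\Ph\bigl(u\cdot\nabla_hu+b\cdot\nabla u+u\cdot\nabla_hb^h+b\cdot\nabla b^h-f\bigr)=0.$$
Take the scalar product with $u$ in $L^2(\R^2_{x_h})$. The projection drops out because $\Ph u=u$. Since $\dv_hu=0$, the term $u\cdot\nabla_hu$ contributes nothing, and
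$$\int_{\R^2}(u\cdot\nabla_hb^h)\cdot u\,dx_h=-\int_{\R^2}b^h\cdot(u\cdot\nabla_hu)\,dx_h.$$
Finally, $\int_{\R^2}\Delta u\cdot u\,dx_h=\frac12\partial_3^2U-D$.
\end{proof}

We shall test \eqref{id} against a backward heat kernel. For $y\in\R$ and $\theta=T-t$, let
\begin{equation}\label{G}
G(t,x_3)=\frac1{\sqrt{4\pi\theta}}\,e^{-\frac{(x_3-y)^2}{4\theta}},\qquad e(t)=\int_\R GU\,dx_3.
\end{equation}
Then $e(t_0)\le\|\vt(t_0)\|_{\infty,2}^2$, $e(t)\to U(T,y)$ as $t\to T$, and
\begin{equation}\label{Gprop}
e'=\int_\R G\,(\partial_t-\partial_3^2)U\,dx_3,\qquad\int_\R\frac{|\partial_3G|^2}G\,dx_3=\frac1{2\theta}.
\end{equation}

\subsection{Estimate of $w$}
For the rest of this section, $(p,m,q)$ is admissible and $\vp\in X(0,T^*)$. We choose $f=b\cdot\nabla b^h$, which removes the last integral in \eqref{id}. Then \eqref{w} becomes the nonlinear problem
\begin{equation}\label{wnl}
\partial_tw-\Delta w+\Ph\sum_{k=1}^3\partial_k(b^kb^h)=0,\qquad b=\vp+(w,0),\qquad w(t_0)=0.
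\end{equation}

\begin{prop}\label{exist}
For every sufficiently small $\varepsilon>0$ there is $t_0\in(0,T^*)$ such that \eqref{wnl} has a solution $w\in C([t_0,T^*);H^\infty)$, and
$$\|b\|_{X(t_0,T^*)}\le2\varepsilon.$$
\end{prop}

\begin{proof}
Choose $t_0$ so that $\|\vp\|_{X(t_0,T^*)}\le\varepsilon$. Equation \eqref{wnl} has the form of a perturbed Navier--Stokes system whose coefficients and force belong to $C([t_0,T^*);H^\infty)$. The usual local theory in $H^1$ applies, since it only requires the projection to be bounded on Sobolev spaces. It gives a maximal solution $w\in C([t_0,T');H^\infty)$ with $T'\le T^*$. If $T'<T^*$, then $\|w\|_{H^1}$ is unbounded near $T'$.

The function $Z(T)=\|w\|_{X(t_0,T)}$ is continuous on $[t_0,T')$ and vanishes at $t_0$. By Lemma \ref{bil},
$$Z\le C_0(\varepsilon+Z)^2.$$
If $4C_0\varepsilon<1$, then $Z$ cannot take the value $\varepsilon$. Hence $Z<\varepsilon$ on $[t_0,T')$.

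Suppose that $T'<T^*$. Then $\vp$ is bounded in every $H^k$ on $[t_0,T']$, so Lemma \ref{GN} gives
$$\|b\cdot\nabla b^h\|_2\le C'(1+\|w\|_{H^1})+C\|w\|_{m,q}\|\nabla w\|_2^{\frac2p}\|\nabla^2w\|_2^{1-\frac2p},$$
with $C'$ depending on $v$ and $T'$. Testing \eqref{wnl} with $w-\Delta w$ and using Young's inequality, we get
$$\frac d{dt}\|w\|_{H^1}^2\le C''(1+\|w\|_{m,q}^p)(1+\|w\|_{H^1}^2).$$
The coefficient is integrable because $Z<\varepsilon$. Thus $\|w\|_{H^1}$ stays bounded, a contradiction. Hence $T'=T^*$, and the bound on $b$ follows.
\end{proof}

\subsection{Estimate of $u$}

\begin{prop}\label{energy}
If $\varepsilon$ is small enough in Proposition \ref{exist}, then
$$\sup_{t_0\le t<T^*}\|u(t)\|_{\infty,2}^2\le2\|\vt(t_0)\|_{\infty,2}^2.$$
\end{prop}

\begin{proof}
Fix $T_1\in(t_0,T^*)$. Let $E$ be the supremum of $U$ over $[t_0,T_1]\times\R$, which is finite. Take $T\in(t_0,T_1]$ and $y\in\R$, and let $G$ and $e$ be as in \eqref{G}. Put
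$$a(t)=\|b(t)\|_{m,q},\qquad\mathcal D(t)=\int_{\R^3}G|\nabla u|^2\,dx.$$
By \eqref{id} and \eqref{Gprop},
\begin{equation}\label{e1}
\frac12e'+\mathcal D\lesssim\int_{\R^3}G|b||u||\nabla u|\,dx\le\bigl\||b|\sqrt G\,u\bigr\|_2\,\mathcal D^{\frac12}.
\end{equation}
The function $g=\sqrt G\,u$ satisfies
$$\|g\|_2^2\le E,\qquad\|\nabla_hg\|_2^2\le\mathcal D,\qquad\|\partial_3g\|_2^2\le2\mathcal D+\frac E{4\theta}.$$
By Lemma \ref{GN} and \eqref{s}, the right side of \eqref{e1} is therefore at most a constant times
$$aE^{\frac1p}\mathcal D^{\frac12+\frac1q}\Bigl(\mathcal D+\frac E\theta\Bigr)^{\frac1{2m}}
\le aE^{\frac1p}\mathcal D^{1-\frac1p}+a\,\theta^{-\frac1{2m}}E^{\frac1s}\mathcal D^{1-\frac1s}.$$
We absorb $\mathcal D$ by Young's inequality. Since $\frac s{2m}=1-\frac sp$, this gives
$$e'\le CE\bigl(a^p+a^s\theta^{\frac sp-1}\bigr).$$
The weight $\theta^{s/p-1}$ is nonincreasing in $\theta$. Hence, by the Hardy--Littlewood rearrangement inequality,
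$$\int_{t_0}^Ta^s\theta^{\frac sp-1}\,dt\le\|a\|_{L^{p,s}}^s\le(2\varepsilon)^s.$$
Also $\int_{t_0}^Ta^p\,dt\lesssim\varepsilon^p$. We conclude that
$$U(T,y)\le\|\vt(t_0)\|_{\infty,2}^2+C(\varepsilon^p+\varepsilon^s)E.$$
Take the supremum over $T$ and $y$, choose $\varepsilon$ so that $C(\varepsilon^p+\varepsilon^s)\le\frac12$, and let $T_1\to T^*$.
\end{proof}

\section{The case $p=2$}\label{s5}

In this section we prove the following gain of horizontal integrability. All implied constants are absolute.

\begin{prop}\label{gain}
If $\vp\in L^2(0,T^*;L^\infty(\R^3))$, then $\vp\in L^4(t_0,T^*;\Lv^\infty\Lh^4)$ for some $t_0\in(0,T^*)$.
\end{prop}

Write $\vp=(\sigma,v^3)$ and
$$a(t)=\|\vp(t)\|_\infty,\qquad\kappa(t)=\|\vp(t)\|_{\infty,4}.$$
Let $\beta\in(0,1]$ be a small absolute constant, fixed at the end of the proof. Choose $t_0\in(0,T^*)$ with $\|a\|_{L^2(t_0,T^*)}\le\beta$. Fix $T_1\in(t_0,T^*)$ and put
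$$Q=\|\kappa\|_{L^4(t_0,T_1)}<\infty,\qquad E_0=\|\vt(t_0)\|_{\infty,2}^2.$$
We have to bound $Q$ independently of $T_1$.

\subsection{Estimate of $w$}
Fix $T\in(t_0,T_1]$ and write $\theta=T-t$. Let $\chi(t)$ be the indicator function of the set
$$\{t\in(t_0,T):\ \theta^{\frac12}a(t)\le1\}.$$
We define $w$, $b$ and $u$ by \eqref{w} and \eqref{bu}, now with the given force
$$f=\chi\,\partial_3(v^3\sigma).$$
These three fields depend on $T$. By Duhamel's formula,
$$w(t)=-\Ph\int_{t_0}^t\partial_3e^{(t-t')\Delta}(\chi v^3\sigma)(t')\,dt'.$$
The operator $\partial_3e^{t\Delta}$ has norm at most $Ct^{-1/2}$ on every space $\Lv^\infty\Lh^r$. The mapping properties of $\Ph$ therefore give
\begin{equation}\label{wbd}
\sup_{x_3}\|w\|_{BMO(\R^2)}\lesssim\mu:=I(\chi a^2),\qquad\|w\|_{\infty,4}\lesssim\nu:=I(\chi a\kappa).
\end{equation}

\begin{lem}\label{munu}
We have
$$\int_{t_0}^T\mu^2\,dt\lesssim1,\qquad\int_{t_0}^T\nu^4\,dt\lesssim Q^4,\qquad\int_{t_0}^T\theta^{-\frac12}\kappa\nu\,dt\lesssim Q^2.$$
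\end{lem}

\begin{proof}
In this proof $|\cdot|_r$ denotes the norm of $L^r((t_0,T),dt/\theta)$. Put $\alpha=\chi\theta^{1/2}a$ and $k=\theta^{1/4}\kappa$. Then
$$0\le\alpha\le1,\qquad|\alpha|_2\le1,\qquad|k|_4\le Q.$$
Lemma \ref{weight} with $\gamma=\frac12$ gives $|\theta^{1/2}\mu|_2\lesssim|\alpha^2|_2\le1$, which is the first bound. With $\gamma=\frac14$ it gives
$$|\theta^{\frac14}\nu|_4\lesssim|\alpha k|_4\le Q,\qquad|\theta^{\frac14}\nu|_{\frac43}\lesssim|\alpha k|_{\frac43}\le|\alpha|_2|k|_4\le Q.$$
The first of these is the second bound. The third integral is at most $|k|_4|\theta^{1/4}\nu|_{4/3}\lesssim Q^2$.
\end{proof}

\subsection{Estimate of $u$}

\begin{lem}\label{slab}
For every $t\in(t_0,T)$ and $y\in\R$,
\begin{equation}\label{slabbd}
\int_{|x_3-y|\le\sqrt\theta}U(t,x_3)\,dx_3\lesssim\sqrt\theta\,(E_0+Q^4).
\end{equation}
\end{lem}

\begin{proof}
Since $\dv b=0$ and $b=(\sigma+w,v^3)$, we have
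$$b\cdot\nabla b^h-f=\dv_h(b^h\otimes b^h)+\partial_3F,\qquad F=v^3w+(1-\chi)v^3\sigma.$$
Moreover $\int_{\R^2}(w\cdot\nabla_hu)\cdot u\,dx_h=0$. Thus the right side of \eqref{id} equals
\begin{align*}
&\int_{\R^2}\bigl[(\sigma+w)\cdot(u\cdot\nabla_hu)-(\vp\cdot\nabla u)\cdot u\bigr]\,dx_h\\
&\qquad+\int_{\R^2}\bigl[(b^h\otimes b^h):\nabla_hu+F\cdot\partial_3u\bigr]\,dx_h-\partial_3\int_{\R^2}F\cdot u\,dx_h.
\end{align*}
By \eqref{divcurl} and \eqref{wbd}, the first integral is at most $C(a+\mu)\sqrt{UD}$. By \eqref{wbd},
$$\|b^h\|_{\infty,4}\lesssim\kappa+\nu,\qquad\|F\|_{\infty,2}\lesssim\kappa\nu+(1-\chi)\kappa^2,$$
so the second integral is at most $C(\kappa^2+\nu^2)\sqrt D$. Absorbing $D$, we obtain
$$(\partial_t-\partial_3^2)U\le C(a^2+\mu^2)U+C(\kappa^4+\nu^4)-2\partial_3\int_{\R^2}F\cdot u\,dx_h.$$

We multiply by the kernel $G$ of \eqref{G} and integrate in $x_3$. For the last term, the Cauchy--Schwarz inequality and \eqref{Gprop} give
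$$\Bigl|\int_{\R^3}\partial_3G\;F\cdot u\,dx\Bigr|\le\|F\|_{\infty,2}\int_\R|\partial_3G|\sqrt U\,dx_3\le\theta^{-\frac12}\|F\|_{\infty,2}\sqrt e.$$
By the definition of $\chi$ we have $\theta^{-1/2}(1-\chi)\le a$. Hence
$$e'\le C(a^2+\mu^2)e+C(\kappa^4+\nu^4)+C\bigl(\theta^{-\frac12}\kappa\nu+a\kappa^2\bigr)\sqrt e.$$
Let $\bar e=\sup_{t_0\le t<T}e(t)$, which is finite because $U$ is bounded. We use Lemma \ref{munu}, the bound $\int_{t_0}^Ta\kappa^2\,dt\le Q^2$, and Gronwall's inequality:
$$\bar e\lesssim E_0+Q^4+Q^2\sqrt{\bar e}.$$
Thus $\bar e\lesssim E_0+Q^4$. Since $G\gtrsim\theta^{-1/2}$ for $|x_3-y|\le\sqrt\theta$, this proves \eqref{slabbd}.
\end{proof}

\subsection{Estimate of $\vp$}
We need a majorant of $b$ which does not depend on $T$. By interpolation, $\|\vp\|_{\infty,6}\le a^{1/3}\kappa^{2/3}$. Duhamel's formula for $w$ and the bound $\chi\le1$ then give
\begin{equation}\label{b6}
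\|b(t)\|_{\infty,6}\lesssim\rho(t),\qquad\rho:=a^{\frac13}\kappa^{\frac23}+I\bigl(a^{\frac43}\kappa^{\frac23}\bigr).
\end{equation}
Put $\Psi=I(\rho^2)$. The functions $\rho$ and $\Psi$ are defined on $(t_0,T_1]$ and are independent of $T$. On this interval, H\"older's inequality gives
$$\|a^{\frac13}\kappa^{\frac23}\|_{L^3}\le Q^{\frac23},\qquad\|a^{\frac43}\kappa^{\frac23}\|_{L^{6/5}}\le Q^{\frac23}.$$
Since $I$ maps $L^{6/5}$ to $L^3$ and $L^{3/2}$ to $L^6$, we get
\begin{equation}\label{Psi}
\|\rho\|_{L^3(t_0,T_1)}\lesssim Q^{\frac23},\qquad\|\Psi\|_{L^6(t_0,T_1)}\lesssim Q^{\frac43}.
\end{equation}

\begin{lem}\label{level}
For every $T\in(t_0,T_1]$,
$$\kappa(T)^4\lesssim\kappa(t_0)^4+a(T)^2(E_0+Q^4)+a(T)\Psi(T)^3.$$
\end{lem}

\begin{proof}
Let $b$ and $u$ be the fields associated with $T$. Split $v\otimes v=F_1+F_2$, where $F_1$ is its restriction to the set $\{|u|\ge|b|\}$. Then
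$$|F_1|\le4|u|^2,\qquad|F_2|\le4|b|^2.$$

Fix a level $\lambda>0$. If $\lambda^{-2}\le T-t_0$, the bound $\int_{t_0}^Ta^2\,dt\le1$ provides a time $t_\lambda\in[T-\lambda^{-2},T]$ with $a(t_\lambda)\le\lambda$. Otherwise let $t_\lambda=t_0$. In both cases $T-t_\lambda\le\lambda^{-2}$.

Let $\mathcal Rg=(g^h-\Ph g^h,g^3)$, so that $\vp=\mathcal Rv$. Applying $\mathcal R$ to Duhamel's formula for \eqref{NS}, we find
\begin{equation}\label{duh}
\vp(T)=e^{(T-t_\lambda)\Delta}\vp(t_\lambda)-\mathcal RN_1-\mathcal RN_2,\qquad N_i=\int_{t_\lambda}^TK_\theta*F_i(t)\,dt.
\end{equation}

By \eqref{oseen}, $\int_{\R^2}|K_\theta|\,dx_h\lesssim(\sqrt\theta+|x_3|)^{-2}$. We cover $\R$ by intervals of length $2\sqrt\theta$ and apply Lemma \ref{slab} on each of them:
$$\|K_\theta*F_1(t)\|_{\infty,1}\lesssim\sup_{x_3}\int_\R\frac{U(t,y)}{(\sqrt\theta+|x_3-y|)^2}\,dy\lesssim\theta^{-\frac12}(E_0+Q^4).$$
Integrating in time gives
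$$\|N_1\|_{\infty,1}\lesssim\lambda^{-1}(E_0+Q^4).$$
Next, $\|K_\theta\|_1\lesssim\theta^{-1/2}$ and \eqref{b6} give
$$\|N_2\|_{\infty,3}\lesssim\int_{t_0}^T\theta^{-\frac12}\rho(t)^2\,dt=\Psi(T).$$

The first term on the right of \eqref{duh} is either bounded by $\lambda$ everywhere, or equal to $H=e^{(T-t_0)\Delta}\vp(t_0)$. On each horizontal plane, $\mathcal R$ is of weak type $(1,1)$ and is bounded on $L^3$. Hence, for almost every $x_3$,
$$\bigl|\{x_h:|\vp(T)|>3\lambda\}\bigr|\lesssim\bigl|\{x_h:|H|>\lambda\}\bigr|+\frac{E_0+Q^4}{\lambda^2}+\frac{\Psi(T)^3}{\lambda^3}.$$
The left side vanishes for $\lambda\ge a(T)$. We multiply by $\lambda^3$ and integrate over $0<\lambda<a(T)$. Since $\|H\|_{\infty,4}\le\kappa(t_0)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gain}]
Integrate the inequality of Lemma \ref{level} over $T\in(t_0,T_1)$. By \eqref{Psi},
$$\int_{t_0}^{T_1}a\Psi^3\,dT\le\|a\|_{L^2}\|\Psi\|_{L^6}^3\lesssim\beta Q^4.$$
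Therefore
$$Q^4\le C\bigl(T^*\kappa(t_0)^4+E_0\bigr)+C\beta Q^4$$
with an absolute constant $C$. We fix $\beta$ so that $C\beta\le\frac12$. As $Q$ is finite, we obtain $Q^4\le2C(T^*\kappa(t_0)^4+E_0)$. This bound does not depend on $T_1$, and we let $T_1\to T^*$.
\end{proof}

\section{Proof of the main theorems}\label{s6}

\begin{proof}[Proof of Theorem \ref{main2}]
By Propositions \ref{exist} and \ref{energy}, there is $t_0\in(0,T^*)$ such that $v=b+(u,0)$ on $[t_0,T^*)$, with
$$b\in X(t_0,T^*)\subset L^p(t_0,T^*;\Lv^m\Lh^q),\qquad u\in L^\infty(t_0,T^*;\Lv^\infty\Lh^2).$$
Proposition \ref{red} shows that $\|\nabla v\|_2$ is bounded on $[t_0,T^*)$. Together with the energy inequality, this bounds $v$ in $H^1$. Hence $v$ extends beyond $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $2<p<\infty$, the triple $(p,\infty,q)$ is admissible and $s=p$. So \eqref{hyp} is the hypothesis of Theorem \ref{main2}.

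If $p=2$, Proposition \ref{gain} gives $\vp\in L^4(t_0,T^*;\Lv^\infty\Lh^4)$. We apply Theorem \ref{main2} with the triple $(4,\infty,4)$ to the solution issued from $v(t_0)$.
\end{proof}

\end{document}
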